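\documentclass[12pt,fleqn]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\bo}{\beta\omega}
\newcommand{\con}{\mathfrak c}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Continuous functions on products of $F$-spaces]
{The number of factors in the spaces of continuous functions
on products of $F$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Banach spaces $C((\bo)^n)$, $n=1,2,\ldots$, are pairwise
non-isomorphic. More generally, if $K$ is a product of $n$ and $L$ is a product of
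$k>n$ infinite compact $F$-spaces, then $C(L)$ is not isomorphic to a complemented
subspace of $C(K)$. The case $n=1$ follows from the theorem of Cembranos and Freniche.
We also show that $C(\bo\times\bo)$ absorbs metrizable factors. Together with a
theorem of Alspach and Galego, this classifies the spaces $C((\bo)^n\times M)$ with
$M$ an infinite compact metric space.
\end{abstract}

\maketitle

\section{Introduction}

A compact space is an \textit{$F$-space} if any two of its disjoint cozero subsets
have disjoint closures. The basic examples are $\bo$, its remainder
$\omega^*=\bo\sm\omega$, and the Stone spaces of $\sigma$-complete Boolean algebras.

All compact spaces below are nonempty and Hausdorff. The Banach space of real
continuous functions on $K$ is denoted by $C(K)$, and its dual, the space of signed
Radon measures, by $M(K)$. We call $K$ a \textit{Grothendieck compactum} if every
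$weak^*$ null sequence in $M(K)$ is weakly null. For Banach spaces we write $X\cong Y$
if they are isomorphic, and $X\preceq Y$ if $X$ is isomorphic to a complemented
subspace of $Y$.

This paper is devoted to the following question.

\begin{problem}\label{mainproblem}
Let $K$ be an infinite compact $F$-space, for instance $K=\bo$. Can $C(K^n)$ and
$C(K^k)$ be isomorphic when $n\neq k$?
\end{problem}

For $K=\bo$ and $K=\omega^*$ the question is about the injective tensor powers of
$\ell_\infty$ and $\ell_\infty/c_0$. Let us explain where it comes from and what is
known about it.

The topological counterpart is well understood. Van Douwen \cite{vD} proved that
different finite powers of $\omega^*$ are not homeomorphic, and Farah \cite{Fa}
described the continuous maps between products of such spaces. Topological differences
often disappear on passing to $C(K)$: by Milutin's theorem all the cubes $[0,1]^n$
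have isomorphic spaces of continuous functions.

Problem \ref{mainproblem} has a negative answer when one of the exponents equals $1$.
Indeed, $F$-spaces are Grothendieck compacta (Seever \cite{Se}), whereas
$c_0\preceq C(K\times L)$ for all infinite $K$ and $L$ (Cembranos \cite{Ce},
Freniche \cite{Fr}). This argument does not tell two factors from three.

Alspach and Galego \cite{AG} classified the spaces $C(\bo\times M)$ for infinite
metrizable $M$, and asked about complemented subspaces of $C(\bo\times\bo)$.
Plebanek, Rondo\v{s} and Sobota \cite{PRS} found that there are many of them:
$C(G)\preceq C(K\times L)$ whenever $K$ and $L$ map continuously onto a compact group
$G$. It follows that for $n,k\ge2$ the space $C((\bo)^k)$ is isomorphic both to a
subspace and to a quotient of $C((\bo)^n)$, see Remark \ref{sharp}. So these spaces
cannot be separated by a property that passes to subspaces, or by one that passes to
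quotients.

The number of factors is known to be an isomorphic invariant for products of
nonmetrizable separable compact lines (Michalak \cite{Mi}); see also Candido \cite{Ca}
for a recent approach to the spaces $C(K^n)$ through derivatives of tensor products.
We know of no earlier result which decides even whether
$C((\bo)^2)\cong C((\bo)^3)$.

We solve Problem \ref{mainproblem} in the negative for all $F$-spaces and all
exponents. In fact we prove that $C(L_1\times\dots\times L_k)$ is not isomorphic to a
complemented subspace of $C(K_1\times\dots\times K_n\times M)$ if $k>n$, the $L_j$ are
infinite $F$-spaces, the $K_l$ are Grothendieck compacta and $M$ is metrizable.

Two of our steps resemble an idea of Plebanek and Sobota \cite{PS}. They study $K\times K$
through a family of measures that share the marginals of $\mu\otimes\mu$ but are
concentrated on the diagonal as far as certain independent sets are concerned. An
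estimate made on one coordinate then holds for the whole family. We compare measures
having the same marginals twice. In Lemma \ref{thin} a measure is compared with the
product of its marginals, which forces many disjoint pieces of the measure to be thin
in one of the directions. In Theorem \ref{absorb} a family of measures with fixed
marginals, indexed by the Cantor set, gives a projection which removes the metrizable
factor.

Section \ref{section:2} collects the background and two elementary lemmas. Section
\ref{section:3} deals with measures on products. The main result, Theorem
\ref{mainthm}, is proved in section \ref{section:4}, and section \ref{section:5}
contains its applications and some questions.

\section{Preliminaries}\label{section:2}

We write $\mu(f)$ for $\int f\dd\mu$ and $|\mu|$ for the variation of $\mu$. The
\textit{marginals} of a measure on a product are its images under the coordinate
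projections. The function $x\mapsto f_1(x_1)\cdots f_n(x_n)$ is denoted by
$f_1\otimes\dots\otimes f_n$. Note that $X\preceq Y$ if and only if there are bounded
operators $T:X\to Y$ and $Q:Y\to X$ such that $QT$ is the identity.

\begin{remark}\label{remark} The following observations will be used repeatedly.
\begin{itemize}
\item[(a)] The functions $f_1\otimes\dots\otimes f_n$, $f_l\in C(K_l)$, span a dense
subspace of $C(K_1\times\dots\times K_n)$. Hence a bounded sequence of measures which
tends to zero on each of them is $weak^*$ null.
\item[(b)] A $weak^*$ null sequence of measures remains $weak^*$ null after
multiplication by a fixed continuous function, and after applying the adjoint of a
bounded operator. In particular its images under a continuous map are $weak^*$ null.
\item[(c)] We have $C(K)\preceq C(K\times L)$. Since $C(K\times L)=C(L,C(K))$, the
relation $C(K)\preceq C(K')$ implies $C(K\times L)\preceq C(K'\times L)$, and the
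same holds for $\cong$.
\end{itemize}
\end{remark}

We need five classical facts.

\begin{theorem}\label{facts}\
\begin{itemize}
\item[(a)] Every bounded continuous function on a cozero subset of a compact
$F$-space extends continuously to the whole space {\rm (\cite[14.25]{GJ})}.
\item[(b)] Compact $F$-spaces are Grothendieck compacta {\rm (\cite{Se})}.
\item[(c)] If $(\gamma_t)_t$ is weakly null in $M(K)$ and $(S_t)_t$ are pairwise
disjoint Borel sets, then $|\gamma_t|(S_t)\to0$ {\rm (\cite[Chapter VII]{Di})}.
\item[(d)] $C(M)\cong C(2^\omega)$ for every uncountable compact metric space $M$
{\rm (Milutin, see \cite[Chapter 4]{AK})}.
\item[(e)] $L_\infty[0,1]\cong\ell_\infty$
{\rm (Pe\l czy\'nski, see \cite[Chapter 4]{AK})}.
\end{itemize}
\end{theorem}

By a \textit{sequence of bumps} on $L$ we mean a sequence $(e_i)_{i<\omega}$ in $C(L)$
such that $0\le e_i\le1$, each $e_i$ takes the value $1$, and the closed supports of
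the $e_i$ lie in pairwise disjoint cozero sets. Every infinite compact space carries
such a sequence. The next lemma uses the familiar almost disjoint argument behind
Rosenthal's lemma, cf.\ \cite{Ro}.

\begin{lemma}\label{sums}
Let $(e_i)_i$ be a sequence of bumps on a compact $F$-space $L$ and let
$\lambda\in M(L)$ be nonnegative. There is an infinite $N\sub\omega$ such that for
every $A\sub N$ the function $\sum_{i\in A}e_i$ is equal $\lambda$-almost everywhere
to a continuous function.
\end{lemma}

\begin{proof}
Let $S_i$ be the support of $e_i$, and let $V_i\supseteq S_i$ be pairwise disjoint
cozero sets. For an infinite $N\sub\omega$ put
\[H_N=\bigcap_{r<\omega}\overline{\textstyle\bigcup\{S_i: i\in N,\ i>r\}}.\]
A countable union of cozero sets is cozero, so the definition of an $F$-space gives
$H_N\cap H_{N'}=\emptyset$ whenever $N\cap N'$ is finite. As there is an uncountable
almost disjoint family of infinite subsets of $\omega$, we can fix $N$ with
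$\lambda(H_N)=0$.

By regularity the open set $L\sm H_N$ contains a cozero set $W$ of full measure. The
family $(S_i)_{i\in N}$ is locally finite in $W$. Hence for $A\sub N$ the bounded
function $\sum_{i\in A}e_i$ is continuous on $W$, and Theorem \ref{facts}(a) applies.
\end{proof}

Let $f$ be a bounded function on a product of sets $Z=Z_1\times\dots\times Z_n$. For
$l\le n$ and $s,s'\in Z_l$ let $\rho^l_f(s,s')$ be the supremum of $|f(z)-f(z')|$ over
all $z,z'\in Z$ such that $z_l=s$, $z'_l=s'$ and $z_i=z'_i$ for $i\ne l$. This is a
pseudometric on $Z_l$. The \textit{$\eps$-width} $w_\eps(f)$ is the supremum of the
cardinalities of the finite sets $S\sub Z_l$, $l\le n$, whose distinct points are at
$\rho_f^l$-distance greater than $\eps$. Restricting $f$ to a subproduct
$Z_1'\times\dots\times Z_n'\sub Z$ does not increase its width.

\begin{lemma}\label{width} Let $\eps>0$ and let $R$ be a natural number.
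\begin{itemize}
\item[(a)] If $w_\eps(f)>R$, then the same is true for the restriction of $f$ to some
finite subproduct. The set of bounded functions with $w_\eps(f)\le R$ is closed in the
topology of pointwise convergence.
\item[(b)] If $w_\eps(f_i)\le R$ for $i=1,\ldots,q$, then
$w_{2q\eps}(\sum_i\pm f_i)\le R^q$.
\item[(c)] If the spaces $Z_l$ are compact and $f$ is continuous, then $w_\eps(f)$ is
finite. If moreover $w_\eps(f)\le R$, then every $Z_l$ has a partition into at most
$R$ Borel sets such that $f$ oscillates by at most $2n\eps$ on each product of members
of these partitions.
\end{itemize}
\end{lemma}

\begin{proof}
The inequality $w_\eps(f)>R$ is witnessed by finitely many strict inequalities between
values of $f$. This gives (a).

If $w_\eps(f)\le R$, then the closed $\eps$-balls around the points of a maximal
separated set cover $Z_l$. So $Z_l$ splits into at most $R$ sets of
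$\rho_f^l$-diameter at most $2\eps$. Taking the common refinement of such partitions
for $f_1,\ldots,f_q$ we get (b).

In the setting of (c) the pseudometrics $\rho_f^l$ are continuous. They are therefore
totally bounded and their closed balls are closed sets, so the partitions above can be
taken Borel. To estimate the oscillation, change one coordinate at a time.
\end{proof}

\section{Measures on products}\label{section:3}

A product of two infinite Grothendieck compacta is never Grothendieck. A part of the
property survives, however, for functions that are disjoint in every coordinate. We
call a sequence of functions $(h_t)_t$ \textit{disjoint} if the sets $\{h_t\neq0\}$
are pairwise disjoint.

\begin{lemma}\label{groth}
Let $X_1,\ldots,X_r$ be Grothendieck compacta and let $(\gamma_t)_t$ be $weak^*$ null
in $M(X_1\times\dots\times X_r)$. For each $i\le r$ let $(h_t^i)_t$ be a disjoint
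sequence of Borel functions $X_i\to[-1,1]$. Then
$\gamma_t(h_t^1\otimes\dots\otimes h_t^r)\to0$.
\end{lemma}

\begin{proof}
For $r=1$ this is Theorem \ref{facts}(c). Let $r>1$ and argue by induction. Given
$f\in C(X_1)$, the images of the measures $f(x_1)\gamma_t$ on
$X_2\times\dots\times X_r$ form a $weak^*$ null sequence, so
\[\gamma_t(f\otimes h^2_t\otimes\dots\otimes h^r_t)\to0.\]
This says that the first marginals $\nu_t$ of the measures
$(1\otimes h^2_t\otimes\dots\otimes h^r_t)\gamma_t$ are $weak^*$ null in $M(X_1)$.
By the case $r=1$ we have $\nu_t(h_t^1)\to0$.
\end{proof}

The following lemma is the place where the number of factors enters, through the
exponent $1/n$. Given $K=K_1\times\dots\times K_n$, sets $B^l\sub K_l$ and a nonempty
$J\sub\{1,\ldots,n\}$, we write
\[B^J=\{x\in K: x_l\in B^l\mbox{ for all }l\in J\}.\]

\begin{lemma}\label{thin}
Let $K=K_1\times\dots\times K_n$, $c\ge1$ and $\eps=1/(8nc)$. Let $G$ be a finite set
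with $|G|\ge4$, and suppose that $u_d\in C(K)$ and $\mu_d\in M(K)$, $d\in G$, satisfy
\[\sum_{d\in G}|u_d|\le1,\qquad w_\eps(u_d)\le R,\qquad \|\mu_d\|\le c,\qquad
\mu_d(u_d)=1.\]
Denote by $\alpha_d^l$ the $l$-th marginal of $|\mu_d|$, and let $\theta_l\in M(K_l)$
be nonnegative measures of mass at most $1$. Put $\tau=(8c/|G|)^{1/n}$.

Then for every positive integer $p\le|G|/2$ there are a set $D\sub G$ with $|D|=p$ and
Borel sets $B_d^l\sub K_l$ $(d\in D$, $l\le n)$ such that
\begin{itemize}
\item[(i)] $\sum_{J\ne\emptyset}\big|\int_{B_d^J}u_d\dd\mu_d\big|\ge1/2$ for every
$d\in D$;
\item[(ii)] $\frac1p\sum_{d\in D}\sum_{l\le n}
\alpha_d^l\big(\bigcup_{d'\in D\sm\{d\}}B_{d'}^l\big)\le8ncRp\tau$;
\item[(iii)] $\theta_l\big(\bigcup_{d\in D}B_d^l\big)\le2Rp\tau$ for every $l\le n$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\delta=1/(4c)$ and
\[\beta_l=\frac12\Big(\theta_l+\frac1{c|G|}\sum_{d\in G}\alpha_d^l\Big),\qquad
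\beta=\beta_1\otimes\dots\otimes\beta_n.\]
All these measures have mass at most $1$. For $d\in G$ take the partitions given by
Lemma \ref{width}(c) for $u_d$, and call the products of their members the
\textit{cells} of $d$. On each cell $u_d$ oscillates by at most $2n\eps=\delta$. Let
$B_d^l$ be the union of those members of the $l$-th partition which have
$\beta_l$-measure at most $\tau$. Then $\beta_l(B_d^l)\le R\tau$, so
\begin{equation}\label{small}
\theta_l(B^l_{d'})\le2R\tau,\qquad
\sum_{d\in G}\alpha_d^l(B_{d'}^l)\le2c|G|R\tau\qquad\mbox{for every }d'\in G.
\end{equation}

The set $F_d=\prod_l(K_l\sm B_d^l)$ is a union of cells of $\beta$-measure greater
than $\tau^n$. If $|u_d|\ge\delta$ throughout one of these cells, then
$\beta(|u_d|)>\delta\tau^n=2/|G|$. Since $\sum_d\beta(|u_d|)\le1$, this happens for
fewer than half of the elements of $G$. Let $G'$ be the set of the remaining ones.

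For $d\in G'$ we have $|u_d|\le2\delta$ on $F_d$, and hence
\[\int_{K\sm F_d}u_d\dd\mu_d\ge1-2\delta c=\frac12.\]
The indicator of $K\sm F_d$ equals $\sum_{J\neq\emptyset}(-1)^{|J|+1}\one_{B_d^J}$, so
the inequality in (i) holds for all $d\in G'$.

Choose a $p$-element set $D\sub G'$ uniformly at random. We have $|G'|-1\ge|G|/4$, so
by \eqref{small} the expectation of the left-hand side of (ii) is at most
\[\frac{p-1}{|G'|(|G'|-1)}\sum_{d'\in G'}\sum_{l\le n}\sum_{d\in G}
\alpha_d^l(B_{d'}^l)\le\frac{p}{|G'|-1}\cdot2nc|G|R\tau\le8ncRp\tau.\]
Thus some $D$ satisfies (ii). Condition (iii) follows from \eqref{small}.
\end{proof}

Next we record the usual estimate for multilinear forms with random signs. Finitely
supported measures that are small on rectangles were used on products, for a related
purpose, in \cite{KMSZ}.

\begin{lemma}\label{signs}
Let $I_1,\ldots,I_k$ be sets of size $m$, and let $D\sub I_1\times\dots\times I_k$
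have $p\ge1$ elements. There are signs $\sigma_d=\pm1$ such that
\[\Big|\frac1p\sum_{d\in D}\sigma_d\,b_1(d_1)\cdots b_k(d_k)\Big|\le
\sqrt{2(km+2)/p}\]
for all functions $b_j:I_j\to[-1,1]$.
\end{lemma}

\begin{proof}
By multilinearity it is enough to treat the $2^{km}$ choices of functions with values
$\pm1$. For each of them and for independent random signs $\sigma_d$, Hoeffding's
inequality shows that the estimate fails with probability at most $2e^{-km-2}$. These
probabilities add up to less than $1$.
\end{proof}

We close this section with the result on metrizable factors. In \cite{PRS} a
projection is obtained from measures with fixed marginals that live on the level sets
of a group operation. Here the group operation is replaced by inner products modulo
$2$, whose behaviour on rectangles is well known from the theory of extractors
\cite{CG}. This lets us keep both factors $\bo$ in the range of the projection.

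\begin{theorem}\label{absorb}
$C(\bo\times\bo\times M)\cong C(\bo\times\bo)$ for every metrizable compact space $M$.
\end{theorem}

\begin{proof}
Let $\Omega=\prod_{m\ge1}\Omega_m$, where $\Omega_m=\mathbb F_2^m\times\mathbb F_2$,
and let $\lambda$ be the product of the uniform probabilities. For $x,y\in\Omega$ with
$x_m=(v,s)$ and $y_m=(v',s')$ put
\[h_m(x,y)=(-1)^{\langle v,v'\rangle+s+s'}.\]
Let $\Delta=\{-1,1\}^{\{1,2,\ldots\}}$. For a finite set $S$ of positive integers write
$h_S=\prod_{m\in S}h_m$ and $\chi_S(u)=\prod_{m\in S}u_m$, $u\in\Delta$. The functions
$h_m$ are independent and have mean zero in each variable separately. Therefore the
functions $h_S$ are orthonormal, and
\[p_{u,r}=\prod_{m\le r}(1+u_mh_m)=\sum_{S\sub\{1,\ldots,r\}}\chi_S(u)h_S\]
is the density of a probability measure on $\Omega\times\Omega$ with both marginals
equal to $\lambda$.

The matrix $((-1)^{\langle v,v'\rangle})_{v,v'}$ has orthogonal rows of length
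$2^{m/2}$. So the kernel $h_m$ defines an operator of norm $2^{-m/2}$ on
$L_2(\Omega_m)$. Taking tensor products we obtain
\begin{equation}\label{kernel}
\Big|\iint a(x)b(y)h_S(x,y)\dd\lambda(x)\dd\lambda(y)\Big|\le
c_S\|a\|_2\|b\|_2,
\end{equation}
where $c_S=\prod_{m\in S}2^{-m/2}$. Note that
$\sum_Sc_S=\prod_m(1+2^{-m/2})<\infty$.

Let $X=L_\infty(\omega\times\Omega)$, and represent this algebra as $C(Z)$. By Theorem
\ref{facts}(e) and Remark \ref{remark}(c), $C(Z\times Z)\cong C(\bo\times\bo)$. The
algebraic tensor product $X\otimes X$ is dense in $C(Z\times Z)$. We regard its
elements as functions on $(\omega\times\Omega)^2$, and then their norm is the
essential supremum. For $f\in X\otimes X$, $u\in\Delta$ and $i,j\in\omega$ put
\[Qf(u,i,j)=\sum_S\chi_S(u)\iint f((i,x),(j,y))\,h_S(x,y)\dd\lambda(x)\dd\lambda(y).\]
Let $f=a\otimes b$. Each $h_S$ is a finite sum of products of bounded functions of one
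variable. Hence the $S$-th term belongs to
$C(\Delta)\otimes\ell_\infty\otimes\ell_\infty$, and by \eqref{kernel} its norm is at
most $c_S\|a\|\|b\|$. Consequently, for every $f\in X\otimes X$ the series converges
absolutely in $C(\Delta\times\bo\times\bo)$. The partial sum over
$S\sub\{1,\ldots,r\}$ is the integral of $f((i,\cdot),(j,\cdot))$ against the
probability density $p_{u,r}$, so $\|Qf\|\le\|f\|$. Thus $Q$ extends to an operator
$C(Z\times Z)\to C(\Delta\times\bo\times\bo)$.

Finite sums $F=\sum_S\chi_S\otimes F_S$ with $F_S\in\ell_\infty\otimes\ell_\infty$ are
dense in the latter space. For such $F$ put
\[TF((i,x),(j,y))=F\big((h_m(x,y))_m,i,j\big)=\sum_Sh_S(x,y)F_S(i,j).\]
Then $TF\in X\otimes X$ and $\|TF\|\le\|F\|$, and $QTF=F$ because the $h_S$ are
orthonormal. We have proved that $C(\bo\times\bo\times\Delta)\preceq C(\bo\times\bo)$.

By Milutin's theorem $C(M)\preceq C(M\times\Delta)\cong C(\Delta)$. So the spaces
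$Y=C(\bo\times\bo)$ and $Y'=C(\bo\times\bo\times M)$ satisfy $Y\preceq Y'\preceq Y$.
Each of them is isomorphic to its square, as $\bo$ is the union of two disjoint clopen
copies of itself. Pe\l czy\'nski's decomposition method now gives
$Y\cong Y\oplus Y'\cong Y'$.
\end{proof}

\section{Main result}\label{section:4}

Let $L=L_1\times\dots\times L_k$ be a product of infinite compact $F$-spaces. On each
$L_j$ fix a sequence of bumps $(e_i^j)_i$ and points $y_i^j$ with $e_i^j(y_i^j)=1$.
For $d=(d_1,\ldots,d_k)\in\omega^k$ put
\[e_d=e^1_{d_1}\otimes\dots\otimes e^k_{d_k},\qquad
y_d=(y^1_{d_1},\ldots,y^k_{d_k}).\]
The functions $e_d$ have disjoint supports, so for every operator $T:C(L)\to C(K)$ of
norm at most $1$ we have
\begin{equation}\label{ell1}
\sum_{d\in\omega^k}|Te_d(x)|\le1\qquad\mbox{for all }x\in K.
\end{equation}
We first check that on a suitable infinite box the functions $Te_d$ have bounded
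width.

\begin{lemma}\label{uniform}
Let $K=K_1\times\dots\times K_n$ be a product of compact spaces, let
$T:C(L)\to C(K)$ have norm at most $1$, and let $\eps>0$. There are a natural number
$R$ and infinite sets $N_1,\ldots,N_k\sub\omega$ such that $w_\eps(Te_d)\le R$ for all
$d\in N_1\times\dots\times N_k$.
\end{lemma}

\begin{proof}
Write $u_d=Te_d$. By Lemma \ref{width} there is a countable subproduct
$Z=\{z_q:q<\omega\}$ of $K$ such that $w_\eps(u_d|Z)=w_\eps(u_d)$ for all
$d\in\omega^k$. Put $\lambda=\sum_q2^{-q}|T^*\delta_{z_q}|$. For each $j\le k$ let
$N'_j$ be the set given by Lemma \ref{sums} for the $j$-th marginal of $\lambda$.

Consider the compact space $\mathcal C=\prod_j\mathcal P(N_j')$, and for
$A=(A_1,\ldots,A_k)\in\mathcal C$ define a function on $Z$ by
\[f_A(z)=\sum\{u_d(z): d\in A_1\times\dots\times A_k\}.\]
By \eqref{ell1} the map $A\mapsto f_A(z)$ is continuous for every $z\in Z$. By the
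choice of the sets $N'_j$, the function
\[\sum\{e_d: d\in A_1\times\dots\times A_k\}=
\bigotimes_{j\le k}\sum_{i\in A_j}e^j_i\]
is equal $\lambda$-almost everywhere to some $g_A\in C(L)$. Integrating with respect to
$T^*\delta_z$ we see that $f_A=(Tg_A)|Z$. In particular all the widths of $f_A$ are
finite.

Put $\eta=2^{-k-1}\eps$. The sets $\{A: w_\eta(f_A)\le r\}$, $r<\omega$, are closed by
Lemma \ref{width}(a), and they cover $\mathcal C$. By the Baire category theorem there
are a number $r$ and finite sets $A_j^0\sub E_j\sub N_j'$ such that $w_\eta(f_A)\le r$
whenever $A_j\cap E_j=A_j^0$ for all $j$.

Let $N_j=N_j'\sm E_j$ and take $d\in N_1\times\dots\times N_k$. Expanding
\[\one_{\{d\}}=\bigotimes_{j\le k}\big(\one_{A_j^0\cup\{d_j\}}-\one_{A_j^0}\big)\]
we write $u_d|Z$ as a sum of $2^k$ functions $\pm f_A$ with $w_\eta(f_A)\le r$. By
Lemma \ref{width}(b), $w_\eps(u_d)=w_\eps(u_d|Z)\le r^{2^k}$.
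\end{proof}

\begin{theorem}\label{mainthm}
Let $L_1,\ldots,L_k$ be infinite compact $F$-spaces, let $K_1,\ldots,K_n$ be
Grothendieck compacta, and let $M$ be a metrizable compact space. If
\[C(L_1\times\dots\times L_k)\preceq C(K_1\times\dots\times K_n\times M),\]
then $k\le n$.
\end{theorem}

\begin{proof}
Suppose that $k>n$. Dropping some of the factors $L_j$, we may assume that $k=n+1$.
Multiply both products by $\bo\times\bo$ and apply Theorem \ref{absorb}. This removes
$M$ and increases both $k$ and $n$ by $2$. So we may assume that $n\ge1$, $k=n+1$, and
that for $L=\prod_jL_j$ and $K=\prod_lK_l$ there are operators
\[T:C(L)\to C(K),\qquad Q:C(K)\to C(L),\qquad QT={\rm id},\]
with $\|T\|\le1$ and $\|Q\|\le c$, where $c\ge1$.

Put $u_d=Te_d$ and $\mu_d=Q^*\delta_{y_d}$. Then $\|\mu_d\|\le c$ and $\mu_d(u_d)=1$.
Let $\alpha_d^l$ be the $l$-th marginal of $|\mu_d|$. Take $R$ and $N_1,\ldots,N_k$
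from Lemma \ref{uniform} for $\eps=1/(8nc)$.

\smallskip
\textit{Step 1.} For $t=1,2,\ldots$ we choose finite sets $I_j^t\sub N_j$, pairwise
disjoint for each fixed $j$, a nonempty set
$D_t\sub G_t=I_1^t\times\dots\times I_k^t$, and for $d\in D_t$ signs $\sigma_d$ and
Borel sets $B_d^l\sub K_l$, so that the following hold.
\begin{itemize}
\item[(1)] $\sum_{J\neq\emptyset}\big|\int_{B_d^J}u_d\dd\mu_d\big|\ge1/2$ for
$d\in D_t$.
\item[(2)] $|D_t|^{-1}\sum_{d\in D_t}\sum_l
\alpha_d^l\big(\bigcup_{d'\in D_t\sm\{d\}}B_{d'}^l\big)\le2^{-t}$.
\item[(3)] $\sum_l\alpha_d^l\big(\bigcup_{d'\in D_t}B_{d'}^l\big)\le2^{-t}$ for
$d\in\bigcup_{s<t}D_s$.
\item[(4)] The measure $\vf_t=|D_t|^{-1}\sum_{d\in D_t}\sigma_d\delta_{y_d}$ satisfies
$|\vf_t(f_1\otimes\dots\otimes f_k)|\le2^{-t}$ whenever $f_j\in C(L_j)$ and
$\|f_j\|\le1$.
\end{itemize}
At stage $t$ let $\theta_l$ be the sum of the measures $\alpha_d^l$,
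$d\in\bigcup_{s<t}D_s$, multiplied by a positive constant which makes its mass at most
$1$. For a large $m$ take new sets $I_j^t\sub N_j$ of size $m$, and put
$p=\lceil m^{1+1/(2n)}\rceil$. Since $|G_t|=m^{n+1}$, we have $p\le|G_t|/2$ for large
$m$, and the number $\tau$ of Lemma \ref{thin} equals $(8c)^{1/n}m^{-1-1/n}$. Hence
\[p\tau\to0\quad\mbox{and}\quad m/p\to0\qquad\mbox{as }m\to\infty,\]
while $c$, $R$ and the measures $\theta_l$ do not depend on $m$. If $m$ is large
enough, Lemma \ref{thin} gives $D_t$ and $B_d^l$ satisfying (1)--(3), and Lemma
\ref{signs} gives signs satisfying (4).

By (4) the sequence $(\vf_t)_t$ is $weak^*$ null in $M(L)$. Therefore the measures
\[\gamma_t=Q^*\vf_t=\frac1{|D_t|}\sum_{d\in D_t}\sigma_d\mu_d\]
form a $weak^*$ null sequence in $M(K)$.

\smallskip
\textit{Step 2.} Fix $t$. Choose functions $b_j:I_j^t\to\{-1,1\}$ independently and
uniformly at random, and put
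\[a=\bigotimes_{j\le k}\sum_{i\in I_j^t}b_j(i)e_i^j,\qquad
b(d)=b_1(d_1)\cdots b_k(d_k).\]
Then $Ta=\sum_{d\in G_t}b(d)u_d$, and the random variables $b(d)$ are orthonormal. So
for $d\in D_t$ and $J\neq\emptyset$,
\[\mathbb E\,\Big|\int_{B_d^J}Ta\dd\mu_d\Big|\ge
\Big|\mathbb E\Big(b(d)\int_{B_d^J}Ta\dd\mu_d\Big)\Big|=
\Big|\int_{B_d^J}u_d\dd\mu_d\Big|.\]
In view of (1), there are a nonempty $J_t\sub\{1,\ldots,n\}$ and a value
$a_t=a_t^1\otimes\dots\otimes a_t^k$ of $a$ such that
\begin{equation}\label{large}
\frac1{|D_t|}\sum_{d\in D_t}\Big|\int_{B_d^{J_t}}Ta_t\dd\mu_d\Big|\ge2^{-n-1}.
\end{equation}
For each $j$ the sequence $(a_t^j)_t$ is disjoint and bounded by $1$.

Let $g\in C(K)$. The sequence $T^*(g\gamma_t)$ is $weak^*$ null in $M(L)$, and the
spaces $L_j$ are Grothendieck compacta. By Lemma \ref{groth},
$\gamma_t(g\cdot Ta_t)\to0$. In other words, the measures
\[\gamma_t'=(Ta_t)\gamma_t\]
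also form a $weak^*$ null sequence in $M(K)$.

\smallskip
\textit{Step 3.} For $d\in D_t$ and $l\le n$ put
\[W_d^l=\bigcup\Big\{B_{d'}^l: d'\in\bigcup_{s\ge t}D_s,\ d'\neq d\Big\},\qquad
E_d^l=B_d^l\sm W_d^l.\]
For fixed $l$ the Borel sets $E_d^l$, $d\in\bigcup_tD_t$, are pairwise disjoint. By
(2) and (3),
\begin{equation}\label{error}
\frac1{|D_t|}\sum_{d\in D_t}\sum_{l\le n}\alpha_d^l(W_d^l)\le
2^{-t}+\sum_{s>t}2^{-s}=2^{1-t}.
\end{equation}

From now on $t$ runs through an infinite set on which $J_t$ has a constant value $J$.
Fix $l_0\in J$. For $d\in D_t$ choose $\eta_d=\pm1$ so that
$\eta_d\int_{B_d^J}Ta_t\dd\mu_d\ge0$, and define
\[g_t^{l_0}=\sum_{d\in D_t}\sigma_d\eta_d\one_{E_d^{l_0}},\qquad
g_t^l=\sum_{d\in D_t}\one_{E_d^l}\quad\mbox{for }l\in J\sm\{l_0\}.\]
Let $g_t(x)=\prod_{l\in J}g_t^l(x_l)$ for $x\in K$. Each sequence $(g_t^l)_t$ is
disjoint and bounded by $1$. Applying Lemma \ref{groth} to the images of the measures
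$\gamma_t'$ on $\prod_{l\in J}K_l$, we get
\[\gamma_t'(g_t)\to0.\]

On the other hand, let $d\in D_t$. If $x_l\notin W_d^l$ for all $l\in J$, then
$g_t(x)=\sigma_d\eta_d\one_{B_d^J}(x)$. At other points the two sides differ by at
most $2$. Since $|Ta_t|\le1$, it follows that
\[\sigma_d\int g_t\,Ta_t\dd\mu_d\ge\Big|\int_{B_d^J}Ta_t\dd\mu_d\Big|
-2\sum_{l\le n}\alpha_d^l(W_d^l).\]
Averaging over $d\in D_t$ and using \eqref{large} and \eqref{error}, we obtain
$\gamma_t'(g_t)\ge2^{-n-1}-2^{2-t}$. This is a contradiction.
\end{proof}

\section{Some consequences and open problems}\label{section:5}

\subsection{Powers of $F$-spaces}

Theorem \ref{mainthm} and Seever's theorem give the answer to Problem
\ref{mainproblem}.

\begin{corollary}\label{powers}
If $K_1,\ldots,K_n$ and $L_1,\ldots,L_k$ are infinite compact $F$-spaces and
$C(K_1\times\dots\times K_n)\cong C(L_1\times\dots\times L_k)$, then $n=k$. For an
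infinite compact $F$-space $K$ we have $C(K^k)\preceq C(K^n)$ if and only if $k\le n$.
In particular the spaces
\[C(K),\ C(K^2),\ C(K^3),\ \ldots,\ C(K^\omega)\]
are pairwise non-isomorphic.
\end{corollary}

\begin{remark}\label{sharp}
Theorem \ref{mainthm} fails if complemented subspaces are replaced by subspaces or by
quotients. The space $(\bo)^k$ is separable, so $C((\bo)^k)$ embeds isometrically into
$\ell_\infty$. It is also zero-dimensional and of weight $\con$, so $C((\bo)^k)$ is a
quotient of $C(2^\con)$. As $\bo$ maps onto the group $2^\con$, the theorem of
\cite{PRS} quoted in the introduction gives $C(2^\con)\preceq C(\bo\times\bo)$. Hence
every $C((\bo)^k)$ is a quotient of $C(\bo\times\bo)$.
\end{remark}

The proof of Lemma \ref{uniform} uses more about the spaces $L_j$ than the
Grothendieck property, and we do not know if this can be avoided.

\begin{problem}
Are the spaces $C(K^n)$, $n\ge1$, pairwise non-isomorphic for every infinite
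Grothendieck compactum $K$?
\end{problem}

The answer is positive if $C(K)$ contains $\ell_\infty$. Such a copy is complemented,
so $C((\bo)^k)\preceq C(K^k)$ and Theorem \ref{mainthm} applies.

\subsection{Metrizable factors}

Alspach and Galego \cite{AG} proved that for infinite compact metric spaces $M$ and
$M'$ one has $C(\bo\times M)\cong C(\bo\times M')$ if and only if $C(M)\cong C(M')$.
Theorem \ref{absorb} shows that this cancellation law breaks down for higher powers of
$\bo$, and we arrive at a complete classification.

\begin{corollary}
Let $n,k\ge1$ and let $M,M'$ be infinite compact metric spaces. Then
$C((\bo)^n\times M)\cong C((\bo)^k\times M')$ if and only if either $n=k\ge2$, or
$n=k=1$ and $C(M)\cong C(M')$.
\end{corollary}

\begin{proof}
If the spaces are isomorphic, then $C((\bo)^k)\preceq C((\bo)^n\times M)$, so $k\le n$
by Theorem \ref{mainthm}. By symmetry $n=k$. For $n=k\ge2$ both spaces are isomorphic
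to $C((\bo)^n)$ by Theorem \ref{absorb} and Remark \ref{remark}(c). The case $n=k=1$
is the theorem of Alspach and Galego.
\end{proof}

The summability of the constants $c_S$ in the proof of Theorem \ref{absorb} is
possible only for countably many coordinates, which leaves the following case
untouched.

\begin{problem}
Is $C(\bo\times\bo\times2^{\omega_1})$ isomorphic to $C(\bo\times\bo)$?
\end{problem}

\subsection{Tensor powers}

Let $X^{\otimes n}$ denote the $n$-fold completed injective tensor power of a Banach
space $X$. Thus $C(K)^{\otimes n}=C(K^n)$, and $X\preceq Y$ implies
$X^{\otimes n}\preceq Y^{\otimes n}$.

\begin{corollary}
Let $X$ be $\ell_\infty/c_0$ or an infinite-dimensional injective Banach space. Then
$X^{\otimes k}\preceq X^{\otimes n}$ if and only if $k\le n$.
\end{corollary}

\begin{proof}
Only the necessity of $k\le n$ needs an argument. For $\ell_\infty/c_0=C(\omega^*)$ it
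is contained in Corollary \ref{powers}. An infinite-dimensional injective space $X$
contains $\ell_\infty$ by a theorem of Rosenthal \cite{Ro}, so
$\ell_\infty\preceq X\preceq\ell_\infty(\Gamma)$ for some set $\Gamma$. Hence
$X^{\otimes k}\preceq X^{\otimes n}$ gives $C((\bo)^k)\preceq C((\beta\Gamma)^n)$, and
$k\le n$ by Theorem \ref{mainthm}.
\end{proof}

The case of one factor has a noncommutative version. Ghasemi \cite{Gh} showed that the
Calkin algebra is not a tensor product of two infinite-dimensional $C^*$-algebras, and
Kania \cite{Ka} proved the same for all $C^*$-algebras with the Grothendieck property.
Our partitions into cells have no evident substitute in that setting.

\begin{problem}
Are the minimal tensor powers of the Calkin algebra pairwise non-isomorphic as Banach
spaces?
\end{problem}

\end{document}
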